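\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\X}{{\mathbf X}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\norm}[1]{\left|#1\right|}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}

\title[The Li--Weinstein Bound]{A short proof of the Li--Weinstein bound
for \\ co-dimension one isometric embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a closed hypersurface in $\R^{n+1}$ with non-negative sectional
curvature, scalar curvature $R$, and intrinsic diameter $d$. We show
that the trace $H$ of its second fundamental form satisfies
$H^2\leq (n+1)(n-1)^{-2}d^2\sup(\frac12R^2-\Delta R)$. This implies the
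main estimate of Y.~Li and G.~Weinstein, and replaces their constant,
which grows exponentially with $n$, by one which decays. The proof
consists of the maximum principle for $\norm{H}$ plus a multiple of the
squared distance to a point, and the completion of one square. It
requires neither convexity theorems nor inequalities between symmetric
functions. It also gives an explicit bound when only $R\geq0$ is
assumed.
\end{abstract}

\maketitle

\section{Introduction}

The question whether every positively curved metric on $\S^2$ is induced
by an embedding into $\R^3$ goes back to H.~Weyl~\cite{weyl}, and was
settled by L.~Nirenberg~\cite{nirenberg} and by A.~D.~Alexandroff and
A.~V.~Pogorelov; see~\cite{pogorelov}. In the continuity method, the
second derivatives of the embedding are controlled through an inequality
of Weyl for the mean curvature. That inequality has the Gauss curvature
in a denominator. Bounds which survive when the curvature vanishes were
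found by P.~Guan and Y.~Li~\cite{guanli}, and by J.~Hong and
C.~Zuily~\cite{hongzuily}. Later, Y.~Li and G.~Weinstein extended the
bound of~\cite{guanli} to all dimensions $n\geq2$. Their main
result~\cite[Theorem~1]{liweinstein} reads as follows.

\begin{thm}[Li--Weinstein]     \label{thm:lw}
Suppose that $g$ is a $C^4$ metric on $\S^n$ with non-negative sectional
curvature, scalar curvature $R$, and diameter $d$. Then the trace $H$ of
the second fundamental form of any $C^4$ isometric embedding
$\X\colon(\S^n,g)\to\R^{n+1}$ satisfies
\begin{equation}        \label{eq:lw}
        H^2 \leq \frac{4e^{(n-1)/4}}{(n-1)^2}\, d^2\,
        \sup_{\S^n}\left( 2R^2 - \Delta R + \frac{(n-1)^2}{64 d^2} R
        \right).
\end{equation}
\end{thm}

Related estimates in hyperbolic space are due to J.-E.~Chang and
L.~Xiao~\cite{changxiao}, and to C.-Y.~Lin and
Y.-K.~Wang~\cite{linwang}. P.~Guan and S.~Lu~\cite{guanlu} treated warped
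product spaces under a hypothesis which in $\R^{n+1}$ reduces to
$R\geq0$. Their constants are not explicit, and their argument involves
a detailed analysis of third order terms. For recent work on the
degenerate problem, see~\cite{lisu}.

The purpose of this note is to give a simpler proof of
Theorem~\ref{thm:lw}. The proof yields a stronger statement. Throughout,
$(M,g)$ is a closed connected $n$-manifold, $n\geq2$, with a $C^4$ metric
of scalar curvature $R$ and diameter $d$. The map
$\X\colon(M,g)\to\R^{n+1}$ is a $C^4$ isometric immersion, and $H$ is the
trace of its second fundamental form.

\begin{thm}     \label{thm:main}
If the sectional curvature of $g$ is non-negative, then
\begin{equation}        \label{eq:main}
        H^2 \leq \frac{n+1}{(n-1)^2}\, d^2\,
        \sup_M \left( \frac12 R^2 - \Delta R \right).
\end{equation}
\end{thm}

\begin{rem}
Theorem~\ref{thm:lw} follows at once. Indeed, since $R\geq0$, the
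supremum in~\eqref{eq:lw} is at least the one in~\eqref{eq:main}, which
is non-negative by~\eqref{eq:main} itself. Moreover,
$4e^{(n-1)/4}\geq 4+(n-1)>n+1$.
\end{rem}

Like our predecessors, we apply the maximum principle to a combination
of $H$ and $\rho=\frac12\norm{\X}^2$. Following~\cite{guanli}, the proof
in~\cite{liweinstein} uses the product $e^{\alpha\rho}H$;
in~\cite{guanlu} its logarithm is used. We use the sum
$\norm{H}+\alpha\rho$, with $\alpha$ proportional to $\max\norm{H}$. This
shortens the argument in two ways.

First, the Hessian of the product contains a term quadratic in
$\nabla\rho$, which has to be estimated separately. The Hessian of the
sum has no such term.

Second, the product leads to an error $\alpha dRH$. To absorb it, Li and
Weinstein extract $-RH^2$ from the curvature terms, by means of the cubic
inequality in their Lemmas~1 and~2. For the sum, the two errors are
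$\alpha^2\norm{\nabla\rho}^2$ and $\alpha R\,\X\cdot\N$, where $\N$ is
the unit normal. They involve the tangential and the normal part of $\X$
respectively, and together they are at most
$\alpha^2\norm{\X}^2+\frac14R^2$. The curvature terms can then be
discarded because of their sign.

In addition, we choose the normal only near the maximum point, as
in~\cite{guanlu}. Hence we do not need the convexity theorems of
Hadamard, Chern--Lashof, and Sacksteder which are invoked
in~\cite{liweinstein}.

The individual tools are classical. Lemma~\ref{lemma:simons} below is the
identity of Simons~\cite{simons}, in the form used by Nomizu and
Smyth~\cite{nomizusmyth} and by Cheng and Yau~\cite{chengyau}; we include
its proof. Adding a multiple of $\norm{x}^2$ is a familiar device in
second derivative estimates for Hessian equations; compare~\cite{cns}.

The same proof covers the Euclidean case of the theorem of Guan and Lu.
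The resulting bound for $\norm{H}$ is linear in $d$, whereas the one
in~\cite{guanlu} is exponential in $d^2$.

\begin{thm}     \label{thm:scalar}
If $R\geq0$, then
\[
        H^2 \leq \frac{n+1}{(n-1)^2}\, d^2\,
        \sup_M \left( \frac12 R^2 + \norm{\Ric}^2 + \frac12\norm{\Rm}^2
        - \Delta R \right),
\]
where $\norm{\Ric}^2=R_{ij}R^{ij}$ and $\norm{\Rm}^2=R_{ijkl}R^{ijkl}$.
\end{thm}

Section~\ref{sec:sectional} contains the whole proof of
Theorem~\ref{thm:main}, and therefore of Theorem~\ref{thm:lw}. In
Section~\ref{sec:scalar}, we modify its last line to obtain
Theorem~\ref{thm:scalar}.

\section{Weyl-Type Estimates for Non-Negative Sectional Curvature}
\label{sec:sectional}

In this section, we establish Theorem~\ref{thm:main}. Given a local unit
normal $\N$, the second fundamental form $\chi$ is defined by
$\X_{;ij}=-\chi_{ij}\N$, and is of class $C^2$. Reversing $\N$ changes
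the sign of $H$, so $\norm{H}$ is a continuous function on all of $M$. At
any given point, we compute in an orthonormal basis in which
$\chi_{ij}=\lambda_i\delta_{ij}$, and we write all sums explicitly. The
only facts we take for granted are the Gauss and Codazzi equations and
the Ricci identity:
\begin{gather*}
        R_{ijkl} = \chi_{ik}\chi_{jl} - \chi_{il}\chi_{jk}, \qquad
        \chi_{ij;k} = \chi_{ik;j}, \\
        \chi_{ij;kl} - \chi_{ij;lk} =
        \sum_m \left( \chi_{mj}R_{mikl} + \chi_{im}R_{mjkl} \right).
\end{gather*}
By the first of these, $\lambda_i\lambda_j$ is a sectional curvature
whenever $i\ne j$, and
\begin{equation}        \label{eq:scalar}
        R = H^2 - \norm{\chi}^2.
\end{equation}
Since $\norm{\nabla^2\X}^2=\norm{\chi}^2=H^2-R$, we may record right away
the consequence of Theorem~\ref{thm:main} which matters for the embedding
problem.

\begin{cor}
Under the hypothesis of Theorem~\ref{thm:main}, the right hand side
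of~\eqref{eq:main} is also an upper bound for $\norm{\nabla^2\X}^2$.
\end{cor}

The proof of the theorem needs one lemma. Put
\[
        L\varphi = \sum_i (H-\lambda_i)\,\varphi_{;ii}, \qquad
        Q = \sum_{i,j} \lambda_i\lambda_j(\lambda_i-\lambda_j)^2,
\]
and observe that $Q\geq0$ when the sectional curvature is non-negative.

\begin{lemma}   \label{lemma:simons}
We have $\Delta R + Q = 2LH + 2\norm{\nabla H}^2 - 2\norm{\nabla\chi}^2$.
\end{lemma}

\begin{proof}
The Codazzi equation, the Ricci identity, and then the Codazzi and Gauss
equations give
\[
        \chi_{ii;jj} = \chi_{ij;ij}
        = \chi_{ij;ji} + (\lambda_i-\lambda_j)R_{ijij}
        = \chi_{jj;ii} + \lambda_i\lambda_j(\lambda_i-\lambda_j).
\]
Multiplying by $\lambda_i$, summing, and symmetrizing the last term in
$i$ and $j$, we get
$\langle\chi,\Delta\chi\rangle=\sum_i\lambda_iH_{;ii}+\frac12Q$. It
remains to insert this into the Laplacian of~\eqref{eq:scalar}:
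\[
        \Delta R = 2H\Delta H - 2\langle\chi,\Delta\chi\rangle
        + 2\norm{\nabla H}^2 - 2\norm{\nabla\chi}^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Place the origin on $\X(M)$, so that $\norm{\X}\leq d$, and set
$\rho=\frac12\norm{\X}^2$ and $u=\X\cdot\N$. From
$\rho_{;i}=\X\cdot\X_{;i}$, $\rho_{;ii}=1-u\lambda_i$,
and~\eqref{eq:scalar}, we obtain:
\begin{equation}        \label{eq:rho}
        \norm{\nabla\rho}^2 + u^2 = \norm{\X}^2 \leq d^2, \qquad
        L\rho = (n-1)H - uR.
\end{equation}
Let $h=\max_M\norm{H}$. We may assume that $h>0$, since otherwise
$0\leq R\leq H^2=0$ and there is nothing to prove. Define
\[
        f = \norm{H} + \alpha\rho, \qquad
        \alpha = \frac{(n-1)h}{(n+1)d^2},
\]
and let $p$ be a maximum point of $f$. Since $f(p)\geq h$, we have
\begin{equation}        \label{eq:H(p)}
        \norm{H(p)} \geq h - \tfrac12\alpha d^2 > 0.
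\end{equation}
Choose $\N$ near $p$ so that $H>0$; then $f=H+\alpha\rho$ there. Because
$R\geq0$, equation~\eqref{eq:scalar} shows that $\lambda_i\leq H$ for
every $i$. Hence $Lf\leq0$ and $\nabla f=0$ at $p$, that is,
\[
        LH \leq -(n-1)\alpha H + \alpha uR, \qquad
        \nabla H = -\alpha\nabla\rho.
\]
We substitute these into Lemma~\ref{lemma:simons}, and then use
$2\alpha uR\leq\frac12R^2+2\alpha^2u^2$, \eqref{eq:rho},
and~\eqref{eq:H(p)}. At $p$, this gives:
\begin{equation}        \label{eq:key}
\begin{aligned}
        \Delta R + Q
        &\leq -2(n-1)\alpha H + 2\alpha uR
                + 2\alpha^2\norm{\nabla\rho}^2 \\
        &\leq -2(n-1)\alpha H + \tfrac12R^2 + 2\alpha^2d^2 \\
        &\leq \tfrac12R^2 - 2(n-1)\alpha h + (n+1)\alpha^2d^2 \\
        &= \tfrac12R^2 - \frac{(n-1)^2}{(n+1)d^2}\,h^2.
\end{aligned}
\end{equation}
Since $Q\geq0$, inequality~\eqref{eq:main} follows.
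\end{proof}

\begin{rem}
The diameter entered only through $\norm{\X}\leq d$. It can thus be
replaced, in Theorems~\ref{thm:main} and~\ref{thm:scalar}, by the radius
of any ball which contains $\X(M)$.
\end{rem}

\section{The Case of Non-Negative Scalar Curvature}
\label{sec:scalar}

In this section, we assume only that $R\geq0$. No other curvature
hypothesis was used in deriving~\eqref{eq:key}, so all we need is an
intrinsic lower bound for $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:scalar}]
Write $s_k=\sum_i\lambda_i^k$. Expanding $Q$, and using the Gauss
equation, we find:
\begin{align*}
        Q &= 2Hs_3 - 2s_2^2, \\
        \norm{\Ric}^2 &= \sum_i \lambda_i^2(H-\lambda_i)^2
                = H^2s_2 - 2Hs_3 + s_4, \\
        \tfrac12\norm{\Rm}^2 &= \sum_{i\ne j}\lambda_i^2\lambda_j^2
                = s_2^2 - s_4.
\end{align*}
The right hand sides add up to $(H^2-s_2)s_2=R\norm{\chi}^2\geq0$.
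Therefore $Q\geq-\norm{\Ric}^2-\frac12\norm{\Rm}^2$, and the theorem
follows from~\eqref{eq:key}, the case $h=0$ being trivial as before.
\end{proof}

\end{document}
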